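\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\triv{{\mathbf 1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On the growth of ranks of elliptic curves in $A_4$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G05 (11G40, 12F12, 14G05)}

\begin{abstract}
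We prove that every elliptic curve over a number field gains rank in infinitely many quartic extensions with Galois group $A_4$. The result is unconditional and makes no assumption on the curve. The fields are specialisations of a regular $A_4$-extension of the rational function field over which the curve has three independent points, and the construction also applies to the perfect groups $(\Z/2\Z)^{n-1}\rtimes A_n$ for odd $n\ge5$. Over $\Q$ we deduce that the twist of the $L$-function by the 3-dimensional representation of $A_4$ vanishes at $s=1$ for at least $X^\delta$ quartic fields of discriminant up to $X$. These include twists whose vanishing is not forced by the root number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It is easy to make the rank of an elliptic curve $E/K$ grow by enlarging the field: take a rational function on $E$ and adjoin a point at which it has a $K$-rational value. The fields found in this way almost always have symmetric Galois group, and much less is known once the group is specified in advance. Groups with no quotient of order 2 are particularly awkward, since no growth can be inherited from a quadratic twist over $K$. In this article we treat the smallest non-abelian such group, $A_4$, together with an infinite family of perfect groups.

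\subsection{Rank growth with a prescribed Galois group}

Call an extension $L/K$ of degree $m$ a \emph{$G$-extension} if the Galois group of its normal closure is the permutation group $G\subseteq S_m$. Lemke Oliver and Thorne \cite{LOT} have shown that every elliptic curve over $\Q$ gains rank in many $S_m$-extensions. For cyclic cubic fields infinitely many are predicted by David, Fearnley and Kisilevsky \cite{DFK}, and this is known under additional hypotheses on the curve \cite{FKK} or on the base field \cite{Kashyap}. Im and K\"onig \cite{IK} study the question for general $G$. For alternating groups they obtain rank growth for most elliptic curves, assuming the parity conjecture. In the opposite direction, Keliher \cite{Keliher} constructs quartic extensions in which the rank does not grow. To our knowledge the following has remained open, even for $K=\Q$.

\begin{problem}\label{problem}
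Does every elliptic curve over a number field $K$ gain rank in infinitely many quartic $A_4$-extensions of $K$?
\end{problem}

We will show that it does. For odd $n\ge3$ let
$$
  G_n\simeq(\Z/2\Z)^{n-1}\rtimes A_n
$$
be the group of signed permutation matrices of size $n$ that have an even number of entries $-1$ and an even underlying permutation. Write $\rho_n$ for its natural $n$-dimensional representation, which is absolutely irreducible. The group $G_3$ is $A_4$, and $G_n$ is perfect for $n\ge5$.

\begin{theorem}[see Theorem \ref{thm:nf}]\label{thm:intronf}
Let $E$ be an elliptic curve over a number field $K$, and let $n\ge3$ be odd. There are infinitely many linearly disjoint Galois extensions $F/K$ with Galois group $G_n$ such that $\rho_n$ occurs in $E(F)\otimes\Q$. In particular,
$$
  \rk E(L)>\rk E(K)
$$
for infinitely many quartic $A_4$-extensions $L/K$.
\end{theorem}

These fields are fibres of a single cover of the projective line, so the theorem is a consequence of a geometric statement.

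\begin{theorem}[see Theorem \ref{thm:regular}]\label{thm:introregular}
Let $E$ be an elliptic curve over a field $K$ of characteristic $0$, and let $n\ge3$ be odd. There is a regular Galois extension $M/K(T)$ with Galois group $G_n$ such that $\rho_n$ occurs in $E(M)\otimes\Q$.
\end{theorem}

\subsection{Vanishing of twisted $L$-values}

For a quartic $A_4$-extension $L/\Q$, write $\rho_L$ for the 3-dimensional Artin representation with $\Ind_{L/\Q}\triv=\triv\oplus\rho_L$. Thus
$$
  L(E/L,s)=L(E,s)\,L(E,\rho_L,s).
$$

\begin{theorem}[see Theorem \ref{thm:lvalues}]\label{thm:introl}
Let $E/\Q$ be an elliptic curve. There is a $\delta>0$ such that, for all large $X$, at least $X^\delta$ non-isomorphic quartic $A_4$-fields $L$ with $|\Delta_L|\le X$ satisfy
$$
  \rk E(L)>\rk E(\Q)\qquad\text{and}\qquad L(E,\rho_L,1)=0.
$$
If $j(E)\neq0,1728$, one may also require the twist by $\rho_L$ to have the same root number as $E$. If that root number is $+1$, these twists vanish to order at least $2$ at $s=1$.
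\end{theorem}

In the last case the new points are not predicted by the parity conjecture.

\subsection{A norm condition}

Write $E$ as $y^2=f(x)$. Suppose that $x$ generates a cyclic cubic extension $k/K$, and that $f(x)$ is a non-square in $k$ whose norm is a square in $K$. Then the point $(x,\sqrt{f(x)})$ is defined over a Galois extension with group $A_4$. This description of $A_4$-extensions is classical, and is also the one used in \cite{Keliher}. When $x$ runs through the roots of a pencil of cyclic cubic polynomials, the norm condition defines an auxiliary elliptic curve.

\begin{example}[see Example \ref{ex:shanks}]
Let $E/\Q$ be $y^2=x^3-x-1$, and let $x$ be a root of the cyclic cubic $x^3-wx^2-(w+3)x-1$. The norm of $x^3-x-1$ is a square exactly when $w$ comes from a rational point on
$$
  v^2=w^3+4w^2+12w+8 .
$$
This curve has the point of infinite order $(1,5)$, which settles Problem \ref{problem} for $E$.
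\end{example}

The difficulty is to find, for an arbitrary $E$, a pencil whose auxiliary curve has positive rank. We do this by first solving the norm condition in the split algebra $K\times K\times K$, where it reads $f(x_1)f(x_2)f(x_3)=v^2$, and only then choosing the pencil so that it passes through the solution. A split solution gives no $A_4$-extension, but almost all of its multiples on the auxiliary curve do.

\begin{remark}
The construction rests on earlier ideas. Parametric solutions of $f(x_1)f(x_2)f(x_3)=v^2$ were found by Ska{\l}ba \cite{Skalba}, Shallue--van de Woestijne \cite{SW} and Ulas \cite{Ulas}, in order to construct points on curves over finite fields; we use the formulae of the last two papers. The pencils for $n\ge5$ are due to Mestre \cite{Mestre}. Moving along a curve of genus one and appealing to Faltings' theorem to get irreducible fibres is the method of Fearnley--Kisilevsky--Kuwata \cite{FKK}; see also Corvaja--Zannier \cite{CZ}.
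\end{remark}

\begin{remark}
We do not settle the analogous problem for cyclic cubic extensions or for quintic $A_5$-extensions. Our starting points are defined over multiquadratic fields, and the method depends on $G_n$ having an elementary abelian 2-subgroup with no invariants in $\rho_n$. Neither $C_3$ nor $A_5$ has such a subgroup for its standard representation.
\end{remark}

\subsection{Layout}

In \S\ref{s:norm} we attach an elliptic curve to a pencil of polynomials and show that almost all of its rational points yield extensions with group $G_n$ (Theorem \ref{thm:criterion}).

In \S\ref{s:point} we construct a pencil over $K(T)$ whose curve has a point of infinite order, and deduce Theorem \ref{thm:introregular}. The main step is Proposition \ref{prop:universal}.

In \S\ref{s:arith} we specialise $T$ to prove Theorems \ref{thm:intronf} and \ref{thm:introl}. The standard results that we quote are collected in \S\ref{ss:standard}.

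\subsection{Notation}

All fields have characteristic 0. We use the following notation throughout.

\smallskip

\begin{tabular}{ll}
$E$ & an elliptic curve $y^2=f(x)$ over $K$, with $f=x^3+Ax+B$.\\
$\theta_1,\theta_2,\theta_3$ & the roots of $f$ in an algebraic closure $\bar K$.\\
$n$ & an odd integer, $n\ge3$.\\
$W_n$ & the group $\{\pm1\}^n\rtimes A_n$, which contains $G_n$ with index 2.\\
$\Delta_L$ & the discriminant of a number field $L$.\\
$\epsilon(E)$, $\epsilon(E,\rho)$ & the root numbers of $E/\Q$ and of its twist by $\rho$.\\
$\epsilon_v(E)$, $\epsilon_v(E,\rho)$ & the corresponding local root numbers at a place $v$.
\end{tabular}

\begin{notation}
A finite extension $M/K(T)$ is \emph{regular} if $K$ is algebraically closed in $M$. If $M/K(T)$ is Galois and unramified at $T=t\in K$, we write $M_t$ for the residue field at a place above $t$. It is a Galois extension of $K$.
\end{notation}

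\section{Square norms and curves of genus one}\label{s:norm}

In this section we turn the search for $G_n$-extensions into a search for rational points on an elliptic curve. We work over an arbitrary field $F$ containing $K$.

\subsection{Admissible pencils}

\begin{definition}\label{def:pencil}
An \emph{admissible pencil} over $F$ is a pair of coprime polynomials $p,q\in F[x]$ with the following properties.
\begin{enumerate}[leftmargin=3em]
\item[(P1)] $p$ is monic of degree $n$, and $q$ is separable of degree $n-1$.
\item[(P2)] The Galois group of $p-wq$ is $A_n$, both over $F(w)$ and over $\bar F(w)$.
\item[(P3)] The polynomial $h(w)=\prod_{j=1}^3\bigl(q(\theta_j)\,w-p(\theta_j)\bigr)\in F[w]$ is separable of degree 3.
\end{enumerate}
Its \emph{auxiliary curve} is the elliptic curve $C:v^2=h(w)$, with origin at infinity.
\end{definition}

If $x_1,\ldots,x_n$ are the roots of $p-wq$ then, as $n$ is odd,
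\begin{equation}\label{eq:norm}
  \prod_{i=1}^n f(x_i)=\prod_{i,j}(x_i-\theta_j)=(-1)^{3n}\prod_{j=1}^3\bigl(p(\theta_j)-wq(\theta_j)\bigr)=h(w).
\end{equation}
Choose square roots $y_i$ of the $f(x_i)$, and put
$$
  N=F(w)(x_1,\ldots,x_n,y_1,\ldots,y_n).
$$
By \eqref{eq:norm}, setting $v=y_1\cdots y_n$ identifies $F(C)$ with a subfield of $N$.

\begin{proposition}\label{prop:cover}
The extension $N/F(C)$ is Galois with group $G_n$, and $F$ is algebraically closed in $N$. For every proper subgroup $H<G_n$, the curve $C_H$ with function field $N^H$ has genus at least $2$.
\end{proposition}

\begin{proof}
The action on the points $(x_i,\pm y_i)$ embeds $\Gal(N/F(w))$ in $W_n$. By (P2), the subgroup $\Gamma=\Gal(N\bar F/\bar F(w))$ surjects onto $A_n$.

Consider the place $w=\infty$. By (P1) the function $p/q$ has $n$ simple poles, so all the $x_i$ lie in $\bar F((1/w))$. One of them, say $x_1$, has a simple pole, and the others reduce to the roots of $q$. No $\theta_j$ is a root of $q$, because $h$ has degree 3. Hence $f(x_1)$ has valuation $-3$, while the other $f(x_i)$ are units. The inertia group is therefore generated by the element that changes the sign of $y_1$ alone. Its $\Gamma$-conjugates generate $\{\pm1\}^n$, so $\Gamma=\Gal(N/F(w))=W_n$. The stabiliser of $v$ is $G_n$, which proves the first assertion.

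Since $C_H$ covers $C$, it has genus at least 1. If the genus is 1, then the cover is unramified, and so is abelian over $\bar F$. Thus $H$ contains the commutator subgroup of $G_n$. For $n\ge5$ this is impossible, as $G_n$ is perfect. For $n=3$ it forces $H=C_2\times C_2$ and $N^H=F(x_1,v)$. But the cyclic cubic extension $\bar F(x_1)/\bar F(w)$ has places of ramification degree 3, and it remains ramified after the quadratic extension $\bar F(C)/\bar F(w)$. This is again a contradiction.
\end{proof}

\subsection{Fibres over rational points}

\begin{notation}\label{not:fibre}
Call a point $P=(w_0,v_0)\in C(F)$ \emph{good} if $v_0\ne0$ and $p-w_0q$ is separable. This excludes only finitely many points of $C$. For a good point, let $x_1,\ldots,x_n$ now denote the roots of $p-w_0q$, and choose points
$$
  Q_i=(x_i,y_i)\in E(\bar F)\qquad\text{with}\quad y_1\cdots y_n=v_0 .
$$
We write $F_P=F(Q_1,\ldots,Q_n)$.
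\end{notation}

The cover $N/F(C)$ is unramified at a good point $P$, with residue field $F_P$. So $\Gal(F_P/F)$ is a subgroup of $G_n$, acting on the $Q_i$ by signed permutations. If it is all of $G_n$, then the $Q_i$ define an equivariant map $\rho_n\to E(F_P)\otimes\Q$. Since $\rho_n$ is irreducible, this map is injective as soon as $Q_1$ has infinite order.

\begin{theorem}\label{thm:criterion}
Let $C$ be the auxiliary curve of an admissible pencil over $F$. Suppose that either
\begin{enumerate}[leftmargin=2.5em]
\item $F$ is a number field, or
\item $F=K(T)$ and $j(C)\notin K$.
\end{enumerate}
Then for all but finitely many $P\in C(F)$ we have $\Gal(F_P/F)=G_n$, and the points $Q_i$ span a copy of $\rho_n$ in $E(F_P)\otimes\Q$. In case (2) we may add that $F_P/K(T)$ is regular and that $x_1$ is transcendental over $K$.
\end{theorem}

\begin{proof}
Put $F'=F$ in case (1) and $F'=\bar K(T)$ in case (2). If $P$ is good and $\Gal(F_PF'/F')$ is a proper subgroup $H$ of $G_n$, then $P$ lifts to a point of $C_H(F')$. The curves $C_H$ have genus at least 2 by Proposition \ref{prop:cover}.

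In case (1) the sets $C_H(F)$ are finite by Lemma \ref{lem:standard}(\ref{std:mordell}). Moreover, $E$ has only finitely many torsion points of degree at most $2n$ over $F$, and $x_1$ determines $w_0=p(x_1)/q(x_1)$. So $Q_1$ has infinite order for almost all $P$.

In case (2), $C_H$ is not isomorphic over $\bar F$ to a curve defined over $\bar K$. Otherwise its Jacobian would be defined over $\bar K$, and hence so would the quotient $C$ of that Jacobian, contrary to $j(C)\in K(T)\setminus K$. Thus $C_H(F')$ is finite by Lemma \ref{lem:standard}(\ref{std:mordell}). For almost all $P$ we therefore have $\Gal(F_PF'/F')=\Gal(F_P/F)=G_n$, so $F_P/K(T)$ is regular. As $x_1\notin K$, it is then transcendental over $K$, and $Q_1$ has infinite order.
\end{proof}

\begin{example}\label{ex:shanks}
Take $F=\Q$, $f=x^3-x-1$, $p=x^3-3x-1$ and $q=x^2+x$. Then $p-wq$ is Shanks' cubic \cite{Shanks}, of discriminant $(w^2+3w+9)^2$. For a root $\theta$ of $f$ we have $q(\theta)w-p(\theta)=\theta(w\theta+w+2)$, and taking norms gives
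$$
  h(w)=w^3+4w^2+12w+8 .
$$
This has discriminant $-2^6\cdot23$, so the pencil is admissible, and $P=(1,5)$ has infinite order by the Nagell--Lutz theorem. Theorem \ref{thm:criterion} applies to almost all multiples of $P$. For $P$ itself, $x_1$ generates the cubic field of conductor 13, and $F_P$ is the splitting field of $z^4-24z^2-40z+316$.
\end{example}

\section{Constructing a point of infinite order}\label{s:point}

We now need an admissible pencil over $K(T)$ whose auxiliary curve has non-constant $j$-invariant and infinitely many rational points. We will arrange that one member of the pencil splits into linear factors and has square norm, and then show that the resulting point is not torsion.

\subsection{A pencil through $n$ given points}

\begin{lemma}[Mestre]\label{lem:mestre}
There is a non-empty Zariski open set $U\subset\A^n_\Q$ and a polynomial $R_z(x)$ of degree at most $n$, whose coefficients are regular functions of $z\in U$, with the following property. For every field $F$ and every $z\in U(F)$, the $z_i$ are distinct, none of them is a root of $R_z$, and
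$$
  \prod_{i=1}^n(x-z_i)-wR_z(x)
$$
has Galois group $A_n$ over both $F(w)$ and $\bar F(w)$.
\end{lemma}

\begin{proof}
For odd $n\ge5$ this is the construction of \cite{Mestre}; see also \cite[\S9.3]{Serre}. For $n=3$, let $\sigma$ be the M\"obius transformation that permutes $z_1,z_2,z_3$ cyclically. The function $\sum_{k=0}^2(\sigma^kx-z_1)^{-1}$ is $\sigma$-invariant, and its only poles are simple poles at the $z_i$. It therefore generates the fixed field of $\sigma$ in $F(x)$, and we define $R_z$ by writing it as $R_z(x)/\prod_i(x-z_i)$.
\end{proof}

\begin{proposition}\label{prop:universal}
There is a non-empty Zariski open set $V_0\subset\A^n_K$, together with polynomials $p_\xi,q_\xi$ and a scalar $w_\xi$ that depend regularly on $\xi\in V_0$, such that for every field $F\supseteq K$ and every $\xi\in V_0(F)$ the following hold.
\begin{enumerate}[leftmargin=2.5em]
\item $(p_\xi,q_\xi)$ is an admissible pencil over $F$. Write $C_\xi$ for its auxiliary curve.
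\item $p_\xi-w_\xi q_\xi=\prod_i(x-\xi_i)$, where the $\xi_i$ are distinct and are not roots of $f$.
\item The points $\bigl(w_\xi,\pm\sqrt{f(\xi_1)\cdots f(\xi_n)}\bigr)\in C_\xi(\bar F)$ are not killed by any positive integer $m\le12$.
\end{enumerate}
Moreover, the function $J(\xi)=j(C_\xi)$ on $V_0$ is non-constant.
\end{proposition}

\begin{proof}
The idea is to let $\xi_1$ tend to $\infty$. The curve stays smooth, while the points in (3) tend to its origin.

Let $\GL_2$ act diagonally on $(\PP^1)^n$. Its action on $\PP^1$ is doubly transitive and $\GL_2(K)$ is Zariski dense. So we can choose $\gamma\in\GL_2(K)$ such that the open set $V=\gamma^{-1}U$ meets, over $\bar K$, each of the three loci
$$
  \{\xi_1=\infty,\ \xi_2=\theta_j\},\qquad j=1,2,3.
$$
For $\xi\in V$ put $z=\gamma\xi$. View $\prod_i(x-z_i)$ and $R_z(x)$ as binary forms of degree $n$, and pull them back by $\gamma$. This gives polynomials $a_\xi(x)$ and $b_\xi(x)$ with coefficients regular on $V$. As binary forms of degree $n$ they have no common zero in $\PP^1$, and $a_\xi$ has simple zeros at $\xi_1,\ldots,\xi_n$. Let $\alpha_\xi$ and $\beta_\xi$ be their coefficients of $x^n$, and set
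$$
  p_\xi=b_\xi/\beta_\xi,\qquad q_\xi=a_\xi-\alpha_\xi p_\xi,\qquad w_\xi=-1/\alpha_\xi .
$$
Wherever $\beta_\xi\ne0$, the polynomials $p_\xi$ and $q_\xi$ span the same pencil as $a_\xi$ and $b_\xi$. They are therefore coprime and satisfy (P2). If in addition all the $\xi_i$ are finite, then $\alpha_\xi\ne0$ and
$$
  p_\xi-w_\xi q_\xi=a_\xi/\alpha_\xi=\prod_i(x-\xi_i).
$$

Now consider the irreducible divisor $D=\{\xi_1=\infty\}$ of $V$. On $D$ we have $\alpha_\xi=0$, so $\beta_\xi$ vanishes nowhere on $D$. Thus $p_\xi$ and $q_\xi$ are regular along $D$. There $q_\xi=a_\xi$ has degree $n-1$, with simple roots $\xi_2,\ldots,\xi_n$, so (P1) holds on $D$.

On $D$, the function $q_\xi(\theta_j)$ vanishes exactly where one of $\xi_2,\ldots,\xi_n$ equals $\theta_j$, and $p_\xi(\theta_j)\ne0$ at such points. Hence at the generic point of $D$ the polynomial $h$ of (P3) has degree 3, with roots
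$$
  e_j=p_\xi(\theta_j)/q_\xi(\theta_j)\in\bar K(D).
$$
By the choice of $\gamma$, the equation $\xi_2=\theta_j$ defines a non-empty divisor of $D_{\bar K}$. Along this divisor $e_j$ has a pole and the other two roots do not. So $e_1,e_2,e_3$ are distinct, and (P3) holds at the generic point of $D$. Furthermore, the Legendre parameter $(e_2-e_3)/(e_1-e_3)$ is a non-zero function that vanishes along $\xi_2=\theta_1$, so it is non-constant.

It follows that the pencil is admissible at the generic point of $V$. Its auxiliary curve has good reduction along $D$, and $J$ is non-constant because its restriction to $D$ is.

Finally, extend the valuation given by $D$ to the field $K(V)\bigl(\sqrt{\prod_if(\xi_i)}\bigr)$. By \eqref{eq:norm}, the points in (3) are affine points of the auxiliary curve over this field. Their coordinate $w_\xi$ has a pole along $D$, so they are non-zero elements of the kernel of reduction. They have infinite order by Lemma \ref{lem:standard}(\ref{std:formal}). All the required conditions are open and hold at the generic point of $V$, so they hold on a non-empty open subset $V_0\subset V\cap\A^n$.
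\end{proof}

\subsection{Split solutions of the norm condition}

The identities in the next lemma are known. The first is from \cite{Ulas} and rests on a substitution used in \cite{Mestre2}; the second is from \cite{SW}. For the latter we also have to find a rational point on a conic.

\begin{lemma}\label{lem:split}
There are non-constant $s_1,\ldots,s_n\in K(T)$ such that $f(s_1)\cdots f(s_n)$ is a square in $K(T)$.
\end{lemma}

\begin{proof}
As $n-3$ is even, we may take $s_i=T$ for $i>3$ and assume that $n=3$.

Suppose first that $AB\ne0$. Put
\begin{equation}\label{eq:ulas}
  u=f(T),\qquad s_1=-\frac{B(u^2+u+1)}{Au(u+1)},\qquad s_2=us_1,\qquad s_3=T.
\end{equation}
The identity
$$
  f(ux)-u^3f(x)=(1-u)\bigl(Au(u+1)x+B(u^2+u+1)\bigr)
$$
shows that $f(s_2)=u^3f(s_1)$. The product is therefore $\bigl(u^2f(s_1)\bigr)^2$.

Now suppose that $AB=0$. We claim that there is a $c\in K$ with $f(c)(3c^2+4A)\ne0$ for which the projective closure of the conic
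\begin{equation}\label{eq:conic}
  z^2+cz+c^2+A=-f(c)\,r^2
\end{equation}
has a $K$-rational point. If $B=0$, take $c=-m^2$ for a general $m\in K$ and use the point $(z,r)=(0,1/m)$. If $A=0$, the left-hand side is $(z+\frac c2)^2+3(\frac c2)^2$, so it is enough that $-f(c)$ be of the form $X^2+3Y^2$. For a general $m\in K$ put $t=(1-B-m^2)/3m$ and $c=-(3t^2+1)$. Then
$$
  -f(c)=(3t^2+1)^3-B=\bigl(\tfrac32t+m\bigr)^2+3\bigl(3t^3+\tfrac32t\bigr)^2,
$$
which proves the claim.

The conic \eqref{eq:conic} is smooth, so it is parametrised by non-constant $z,r\in K(T)$. Put
$$
  s_1=z,\qquad s_2=-c-z,\qquad s_3=c+r^{-2},\qquad \kappa=-f(c)r^2 .
$$
Equation \eqref{eq:conic} gives
$$
  f(x)=(x-c)(x-s_1)(x-s_2)+\kappa(x-s_3).
$$
Evaluating at $s_1,s_2,s_3$, we find that
\[
  f(s_1)f(s_2)f(s_3)=\bigl(\kappa(s_3-s_1)(s_3-s_2)/r\bigr)^2.\qedhere
\]
\end{proof}

These solutions need not lie in $V_0$. We use the group law of $E$ to move them into general position.

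\begin{lemma}\label{lem:move}
Let $s_1,\ldots,s_n$ be as in Lemma \ref{lem:split}. There is a point $\xi\in V_0(K(T))$ such that $J(\xi)\notin K$ and $f(\xi_i)\in f(s_i)K(T)^{\times2}$ for every $i$.
\end{lemma}

\begin{proof}
Let $T'$ be a second variable, and let $\Omega$ be an algebraic closure of $K(T,T')$. Choose points $S_i,S_i'\in E(\Omega)$ with $x$-coordinates $s_i(T)$ and $s_i(T')$.

The multiples of $(S_i,S_i')$ are Zariski dense in $E^2_\Omega$. Indeed, otherwise $\phi S_i=\phi'S_i'$ for some endomorphisms $\phi,\phi'$ of $E_{\bar K}$, not both zero. This point is algebraic over both $K(T)$ and $K(T')$, so it lies in $E(\bar K)$. Since $S_i$ and $S_i'$ do not lie in $E(\bar K)$, this forces $\phi=\phi'=0$.

For $(m_1,\ldots,m_n)\in\Z^n$ put $\xi_i=x(m_iS_i)$ and $\xi_i'=x(m_iS_i')$. By the above, the pairs $(\xi,\xi')$ are Zariski dense in $(\PP^1)^{2n}_\Omega$. As $J$ is non-constant, we can choose the $m_i$ so that $\xi,\xi'\in V_0$ and $J(\xi)\ne J(\xi')$.

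Multiplication by a non-zero integer on $E$ has the form $(x,y)\mapsto(g_1(x),g_2(x)y)$ with $g_1,g_2\in K(x)$. Hence $\xi_i\in K(T)$ and $f(\xi_i)\in f(s_i)K(T)^{\times2}$. Also $\xi'$ is obtained from $\xi$ by replacing $T$ with $T'$, so $J(\xi)\ne J(\xi')$ implies that $J(\xi)\notin K$.
\end{proof}

\subsection{The regular extension}

\begin{theorem}\label{thm:regular}
Let $E$ be an elliptic curve over a field $K$ of characteristic $0$, and let $n\ge3$ be odd. There is a regular Galois extension $M/K(T)$ with group $G_n$, and there are independent points $Q_1,\ldots,Q_n\in E(M)$ with non-constant $x$-coordinates on which $G_n$ acts by its signed permutation matrices.
\end{theorem}

\begin{proof}
Let $F=K(T)$ and take $\xi$ as in Lemma \ref{lem:move}. The product $f(\xi_1)\cdots f(\xi_n)$ is a square in $F$, so
$$
  P_0=\bigl(w_\xi,\sqrt{f(\xi_1)\cdots f(\xi_n)}\bigr)
$$
lies in $C_\xi(F)$. Since $j(C_\xi)\notin K$, any torsion point of $C_\xi(F)$ has order at most 12 by Lemma \ref{lem:standard}(\ref{std:torsion}). So $P_0$ has infinite order by Proposition \ref{prop:universal}(3). By Theorem \ref{thm:criterion}(2), the field $M=F_{mP_0}$ has the required properties for all but finitely many $m\in\Z$.
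\end{proof}

\section{Arithmetic applications}\label{s:arith}

From now on $K$ is a number field. We specialise $T$, first in order to obtain rank growth, and then, over $\Q$, in order to count fields and to control root numbers.

\subsection{Rank growth over number fields}

\begin{lemma}\label{lem:specialise}
Let $M/K(T)$ be as in Theorem \ref{thm:regular}. For all but finitely many $t\in K$ with $\Gal(M_t/K)=G_n$, the representation $\rho_n$ occurs in $E(M_t)\otimes\Q$.
\end{lemma}

\begin{proof}
If $\Gal(M_t/K)=G_n$, then there is a single place of $M$ above $t$, and reduction at this place is a $G_n$-equivariant homomorphism $E(M)\to E(M_t)$. As $\rho_n$ is irreducible, it suffices that the image of $Q_1$ have infinite order. There are only finitely many torsion points on $E$ of degree at most $|G_n|$ over $K$, and the non-constant function $x(Q_1)$ takes any given value at only finitely many places.
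\end{proof}

\begin{theorem}\label{thm:nf}
Let $E$ be an elliptic curve over a number field $K$, let $n\ge3$ be odd, and let $K'/K$ be a finite extension. There is a Galois extension $F/K$ with group $G_n$, linearly disjoint from $K'$, such that $\rho_n$ occurs in $E(F)\otimes\Q$. If $n=3$, then $\rk E(L)>\rk E(K)$ for every quartic subextension $L$ of $F/K$.
\end{theorem}

\begin{proof}
Since $M/K(T)$ is regular, $\Gal(MK'/K'(T))=G_n$. By Lemma \ref{lem:standard}(\ref{std:hilbert}) there are infinitely many $t\in K$ with $\Gal(M_tK'/K')=G_n$. By Lemma \ref{lem:specialise} we may take $F=M_t$ for almost any of them. If $n=3$, then $\Ind_{L/K}\triv=\triv\oplus\rho_3$. So, by Frobenius reciprocity, $\rk E(L)-\rk E(K)$ is the multiplicity of $\rho_3$ in $E(F)\otimes\Q$.
\end{proof}

Theorem \ref{thm:intronf} follows by repeatedly taking $K'$ to be the compositum of the fields already constructed.

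\subsection{Counting vanishing twists}

\begin{lemma}\label{lem:count}
Let $M/\Q(T)$ be a regular Galois extension with group $G\ne1$. Let $\Sigma$ be a finite set of places of $\Q$, let $t_0\in\Q$, and for $v\in\Sigma$ let $B_v$ be a neighbourhood of $t_0$ in $\Q_v$. There is a $\delta>0$ such that, for all large $X$, there are at least $X^\delta$ distinct fields $M_t$ with Galois group $G$ and $|\Delta_{M_t}|\le X$ for which $t\in B_v$ for all $v\in\Sigma$.
\end{lemma}

\begin{proof}
Change variable by $T=t_0+d/(1+dT')$, where $d$ is a positive integer divisible by high powers of the primes in $\Sigma$. All sufficiently large integer values of $T'$ then give values of $T$ in every $B_v$. By Lemma \ref{lem:standard}(\ref{std:dz}), the values $T'=1,\ldots,Y$ yield $\gg Y/\log Y$ distinct fields. By Lemma \ref{lem:standard}(\ref{std:hilbert}), all but $O(Y^{1/2}\log Y)$ of these values yield the group $G$. Specialising a primitive element of $M$ that is integral over $\Z[T']$ shows that, with finitely many exceptions, the discriminants are bounded by a fixed power of $Y$.
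\end{proof}

\begin{lemma}\label{lem:local}
Let $K=\Q$, $n=3$ and $AB\ne0$, and let $\Sigma$ be a finite set of places. One can choose $M$ in Theorem \ref{thm:regular} and $t_0\in\Q$ with the following property. If $t\in\Q$ is sufficiently close to $t_0$ at every $v\in\Sigma$, then the decomposition groups of $M_t/\Q$ at the places of $\Sigma$ have order at most $2$.
\end{lemma}

\begin{proof}
Use the solution \eqref{eq:ulas}, in which $s_3=T$, and let $\xi$ and $P_0$ be as in the proof of Theorem \ref{thm:regular}. By weak approximation, there are infinitely many $t_0\in\Q$ such that $f(t_0)$ is a non-zero square in $\Q_v$ for all $v\in\Sigma$. Choose one with $\xi(t_0)\in V_0(\Q)$.

The point $P_0(t_0)$ of $C_{\xi(t_0)}$ is good. The field attached to it in Notation \ref{not:fibre} is generated by the square roots of the three rational numbers $f(\xi_i(t_0))$. Their product is a square, and the third is a square in $\Q_v$ for $v\in\Sigma$. So this field has local degree at most 2 at each $v\in\Sigma$.

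The group $\prod_{v\in\Sigma}C_{\xi(t_0)}(\Q_v)$ is compact. Hence any neighbourhood of $P_0(t_0)$ in it contains $mP_0(t_0)$ for infinitely many $m\in\Z$. By Krasner's lemma (or continuity of roots, if $v$ is real), the extension of $\Q_v$ attached to a good point $P\in C_{\xi(t)}(\Q_v)$ is a locally constant function of $(t,P)$. We may therefore choose $m$ outside the finite exceptional set in the proof of Theorem \ref{thm:regular} so that the field attached to $mP_0(t)$ has local degree at most 2 at each $v\in\Sigma$, whenever $t$ is close to $t_0$. For $M=F_{mP_0}$ this field is $M_t$.
\end{proof}

\begin{theorem}\label{thm:lvalues}
Let $E/\Q$ be an elliptic curve. There is a $\delta>0$ such that, for all large $X$, at least $X^\delta$ non-isomorphic quartic $A_4$-fields $L$ with $|\Delta_L|\le X$ satisfy
\begin{enumerate}[leftmargin=2.5em]
\item $\rk E(L)>\rk E(\Q)$,
\item $L(E,\rho_L,1)=0$, and
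\item $\epsilon(E,\rho_L)=\epsilon(E)$, provided that $j(E)\ne0,1728$.
\end{enumerate}
In particular, if $j(E)\ne0,1728$ and $\epsilon(E)=+1$, then $\ord_{s=1}L(E,\rho_L,s)\ge2$ for these fields.
\end{theorem}

\begin{proof}
Let $\Sigma$ consist of the real place and the primes of bad reduction of $E$. If $j(E)\ne0,1728$, then $AB\ne0$, and we take $M$ and $t_0$ from Lemma \ref{lem:local}. Otherwise take any $M$ from Theorem \ref{thm:regular} with $n=3$, and any $t_0$. By Lemmas \ref{lem:specialise} and \ref{lem:count}, for some $\delta>0$ there are at least $X^\delta$ fields $F=M_t$, with $t$ close to $t_0$ at $\Sigma$, such that $\Gal(F/\Q)=A_4$, $|\Delta_F|\le X$ and $\rho_3$ occurs in $E(F)\otimes\Q$. A quartic subfield $L$ determines $F$ and has $|\Delta_L|\le|\Delta_F|$. It remains to check that such an $L$ satisfies (1)--(3).

(1) This follows as in Theorem \ref{thm:nf}.

(2) Let $k$ be the cyclic cubic subfield of $F$, and let $\chi$ be a non-trivial character of $\Gal(F/k)$. Then $\rho_L=\Ind_{k/\Q}\chi$, so $L(E,\rho_L,s)=L(E^\chi/k,s)$, where $E^\chi$ is the quadratic twist of $E/k$ by $\chi$. By Frobenius reciprocity $E^\chi(k)$ is infinite. The $L$-value therefore vanishes by Lemma \ref{lem:standard}(\ref{std:zhang}).

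(3) The representation $\rho_L$ is self-dual with trivial determinant. So $\epsilon_v(E,\rho_L)=1=\epsilon_v(E)$ for $v\notin\Sigma$, by Lemma \ref{lem:standard}(\ref{std:root}). For $v\in\Sigma$ the decomposition group has order at most 2, so $\rho_L$ restricts to $\triv\oplus\eta\oplus\eta$ with $\eta^2=\triv$. Hence
$$
  \epsilon_v(E,\rho_L)=\epsilon_v(E)\,\epsilon_v(E,\eta)^2=\epsilon_v(E).
$$
Taking the product over all places gives (3).

The final assertion follows from (2), (3) and the functional equation.
\end{proof}

\subsection{Standard results used above}\label{ss:standard}

For ease of reference we state here the results from the literature that were quoted in the proofs, apart from Lemma \ref{lem:mestre}.

\begin{lemma}\label{lem:standard}
\ 
\begin{enumerate}[leftmargin=2.5em]
\item\label{std:mordell} A curve of genus at least $2$ over a number field has finitely many rational points. The same holds over $\bar K(T)$, unless the curve is isomorphic over $\overline{K(T)}$ to one defined over $\bar K$.
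\item\label{std:formal} For an elliptic curve with good reduction over a discretely valued field of residue characteristic $0$, the kernel of reduction is torsion-free.
\item\label{std:torsion} If $C/K(T)$ is an elliptic curve with $j(C)\notin K$, then every torsion point of $C(K(T))$ has order at most $12$.
\item\label{std:hilbert} Let $K'/K$ be an extension of number fields, and let $M/K(T)$ be a regular Galois extension with group $G$. Then $\Gal(M_tK'/K')=G$ for infinitely many $t\in K$. If $K'=K=\Q$, this holds for all but $O(Y^{1/2}\log Y)$ of the integers $1\le t\le Y$.
\item\label{std:dz} If $M/\Q(T)$ is a non-trivial regular Galois extension, then the number of distinct fields $M_t$ for integers $1\le t\le Y$ is $\gg Y/\log Y$.
\item\label{std:zhang} Let $E/\Q$ be an elliptic curve, $k$ a cyclic cubic field and $\chi$ a quadratic character over $k$. Then $L(E^\chi/k,s)$ is entire and satisfies the expected functional equation. If it does not vanish at $s=1$, then $E^\chi(k)$ is finite.
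\item\label{std:root} Let $E/\Q$ be an elliptic curve and $\rho$ a self-dual Artin representation of the local Galois group at $v$. Then $\epsilon_v(E,\rho)=\pm1$, and it is multiplicative in direct sums. If $E$ has good reduction at $v$, then $\epsilon_v(E,\rho)=(\det\rho)(-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{std:mordell}) These are the theorems of Faltings \cite{Faltings} and of Manin and Grauert \cite{Grauert}.

(\ref{std:formal}) See \cite[Proposition VII.3.1]{Silverman}.

(\ref{std:torsion}) A point of order $m$ gives a non-constant map $\PP^1\to X_1(m)$, and $X_1(m)$ has positive genus for $m>12$.

(\ref{std:hilbert}) This is Hilbert's irreducibility theorem; see \cite[Chapter 3]{Serre}.

(\ref{std:dz}) Dvornicich and Zannier \cite{DZ} prove that the compositum of these fields has degree at least $e^{cY/\log Y}$ for some $c>0$ and all large $Y$. Each of the fields has degree at most $[M:\Q(T)]$.

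(\ref{std:zhang}) By modularity \cite{BCDT} and cyclic base change \cite{Langlands}, $E^\chi/k$ is attached to a Hilbert newform of parallel weight 2. As $k$ is totally real of odd degree, \cite[Theorem A]{Zhang} applies.

(\ref{std:root}) See \cite{Rohrlich}.
\end{proof}

\end{document}
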